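\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\kcr}{\mathfrak{cr}}
\newcommand{\del}{\partial}

\begin{document}

\title[The Einstein--Hilbert functional and Stokes' theorem]
{The Einstein--Hilbert functional, the Sasaki--Futaki invariant
and Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer, Huang, Legendre and T{\o}nnesen-Friedman proved that a Reeb vector
field is critical for the Einstein--Hilbert functional exactly when its
Sasaki--Futaki invariant or its total transversal scalar curvature is zero.
We give a short proof of their theorem. The Leibniz rule, applied to a unit
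section of the transversal canonical bundle, shows that the variation of the
Ricci form contributes only an exact form, so this variation never has to be
computed.
\end{abstract}

\maketitle

\section{Introduction}

A CR structure of Sasaki type on a compact manifold $M^{2n+1}$ comes with a
cone of Reeb vector fields, the \emph{Sasaki cone}. A basic problem is to
decide which of them admit a Sasaki metric of constant scalar curvature
(cscS). The first obstruction is the Sasaki--Futaki invariant
of~\cite{BGS,FOW}. In the Sasaki--Einstein setting, Martelli, Sparks and
Yau~\cite{MSY} recognized this invariant as the derivative of the volume. For
the cscS problem the volume is replaced by the \emph{Einstein--Hilbert
functional}
\[
\bfH(\xi)=\frac{\bfS_\xi^{n+1}}{\bfV_\xi^{n}},
\]
built from the total transversal scalar curvature $\bfS_\xi$ and the volume
$\bfV_\xi$. Legendre~\cite{Leg} treated the toric case, and the general
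result is due to Boyer, Huang, Legendre and T{\o}nnesen-Friedman.

\begin{theorem}[{\cite[Theorem 1.1]{BHLT}}]\label{main}
A point $\xi$ of the Sasaki cone is critical for $\bfH$ if and only if
$\bfS_\xi=0$ or the Sasaki--Futaki invariant of $\xi$ vanishes. Consequently,
$\bfH$ is critical at every Reeb vector field that has a compatible cscS
metric.
\end{theorem}

This note gives a simpler proof of Theorem~\ref{main}, and of the exact
formula for $d\bfH$ behind it (Lemma~\ref{first} below). No assumption is
made on the regularity of $\xi$ or on the first Chern class.

The difficulty is to differentiate $\bfS_\xi$, since the foliation whose
curvature is being integrated moves with $\xi$. In~\cite{BHLT} this is done
by computing the variation of the Riemannian metric, inserting it in the
linearization of the scalar curvature, and simplifying with the Sasakian
identities for the Ricci tensor. A second route passes through the CR Yamabe
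problem~\cite{JL}; see~\cite{AC} and \cite[\S2.2]{LLS}. There one identifies
the transversal scalar curvature with that of the Tanaka--Webster connection,
and applies the formula of Lee and Tanno~\cite{Lee86,Tanno} for its change
under a rescaling of the contact form. The derivative of $\bfS_\xi$ is then
immediate, the work having been done in the proof of that formula. One can
also evaluate $\bfS_\xi$ by equivariant localization~\cite{BHL}.

Our proof uses none of these results. We write the transversal Ricci form
locally as $d\alpha$, where $d\sigma=i\alpha\wedge\sigma$ for a transversal
$(n,0)$-form $\sigma$ of constant length. When $\xi$ varies, the Leibniz rule
gives
\begin{equation}\label{key}
d(\dot\sigma\wedge\bar\sigma)=i\,\dot\alpha\wedge\sigma\wedge\bar\sigma ,
\end{equation}
and Stokes' theorem then disposes of the variation of the curvature. All that
we use about curvature is the coordinate expression of the K\"ahler Ricci
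form and of its trace. In addition, an average over the torus replaces the
conjugacy theorem and the character property of the invariant, which are used
in~\cite{BHLT} to reach all CR vector fields.

The ingredients have precedents. The equation $d\sigma=i\alpha\wedge\sigma$
is classical in K\"ahler geometry, and normalized sections of the canonical
bundle are used in CR geometry by Lee~\cite{Lee86,Lee88}. Differentiating
such an equation in a parameter is the usual way to vary the Godbillon--Vey
and Bott classes of a foliation, compare~\cite{Heitsch}. That the variation
of the Ricci curvature should integrate to zero is the pattern of Palatini's
argument in general relativity. The integration by parts leading
to~\eqref{futaki} is the one in~\cite{BHLT}. Our contribution is the use
of~\eqref{key} to vary the Reeb vector field, which we have not seen
elsewhere.

Section~\ref{secBG} fixes the definitions and conventions.
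Section~\ref{secEH} contains the first variation formula and the proof of
Theorem~\ref{main}.

\section{Background}\label{secBG}

\subsection{The Sasaki cone}
Our reference for the definitions is~\cite{BG}, and our normalizations are
those of~\cite{BHLT}. Let $M$ be a closed connected manifold of dimension
$2n+1\geq3$ with a CR structure $(D,J)$ of Sasaki type. Let $\kcr$ be the Lie
algebra of its group of CR automorphisms, and let $T$ be a maximal torus of
that group, with Lie algebra $\kt$. The Sasaki cone is the open set
$\kt^+\subset\kt$ of vector fields that are positively transverse to $D$.

Each $\xi\in\kt^+$ is the Reeb vector field of a $T$-invariant Sasakian
structure. Its contact form $\eta$ is given by $\ker\eta=D$ and
$\eta(\xi)=1$, its endomorphism $\Phi$ by $\Phi|_D=J$ and $\Phi\xi=0$, and we
put
\[
\omega=d\eta,\qquad g=\omega(\cdot,\Phi\,\cdot)+\eta\otimes\eta,\qquad
dv=\frac{1}{n!}\,\eta\wedge\omega^n .
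\]
The form $\omega$ descends to a K\"ahler form on the local quotients of $M$
by the flow of $\xi$. Take holomorphic coordinates $z^1,\dots,z^n$ on such a
quotient, let $\tau=dz^1\wedge\dots\wedge dz^n$, and define a real function
$u$ of these coordinates by $\omega^n=i^{n^2}e^{2u}\,\tau\wedge\bar\tau$. The
transversal Ricci form $\rho$ and the transversal scalar curvature $s$ are
given by
\begin{equation}\label{ricci}
\rho=-2i\,\del\bar\del u,\qquad s\,\omega^n=2n\,\rho\wedge\omega^{n-1}.
\end{equation}
The structure is cscS when $s$ is constant. Finally,
\[
\bfV_\xi=\int_M dv,\qquad \bfS_\xi=\int_M s\,dv,\qquad
s_0=\bfS_\xi/\bfV_\xi .
\]

\subsection{The transversal canonical bundle}
By a \emph{unit section} for $\xi$ we mean a complex $n$-form $\sigma$ on an
open subset of $M$ such that
\[
\iota_\xi\sigma=0,\qquad \sigma|_D\ \text{has type }(n,0),\qquad
i^{n^2}\sigma\wedge\bar\sigma=\omega^n\ \text{on }D .
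\]
Locally these are exactly the forms $e^{u+i\theta}\tau$, where $\theta$ is
any smooth real function, not necessarily constant along $\xi$.

\begin{lemma}\label{structure}
For each unit section $\sigma$ there is a unique real $1$-form $\alpha$ with
$d\sigma=i\alpha\wedge\sigma$. It satisfies $d\alpha=\rho$.
\end{lemma}

\begin{proof}
If $\beta\wedge\sigma=0$ for a covector $\beta$, then $\beta$ is a
combination of the $dz^j$, so it is zero if it is real. This proves
uniqueness, and we may work locally. For $\sigma=e^{u+i\theta}\tau$, the real
form $\alpha=d\theta+i(\del u-\bar\del u)$ solves the equation because
$\del u\wedge\tau=0$, and $d\alpha=-2i\,\del\bar\del u$.
\end{proof}

\subsection{The Sasaki--Futaki invariant}\label{ssF}
Let $\psi$ be the solution of mean zero of $\Delta\psi=s-s_0$, where
$\Delta=d^*d$ is the Laplacian of $g$. Being unique, $\psi$ is $T$-invariant,
and in particular $d\psi(\xi)=0$. For a vector field $X$ set
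\[
\bfF_\xi(X)=\int_M d\psi(X)\,dv .
\]
The Sasaki--Futaki invariant of $\xi$ \emph{vanishes} if
$\bfF_\xi(\Phi X)=0$ for all $X\in\kcr$.

\begin{rem}
On $\kcr$ itself $\bfF_\xi$ is always zero, so the condition says that
$\bfF_\xi=0$ on $\kcr+\Phi\,\kcr$. Indeed, for $X\in\kcr$ and $h=\eta(X)$ we
have $\mathcal L_X\eta=dh(\xi)\,\eta$, whence
$\bfF_\xi(X)=-\int_M\psi\,\mathcal L_X dv
=-(n+1)\int_M\mathcal L_\xi(\psi h\,dv)=0$.
In~\cite{BHLT2} only the restriction of $\bfF_\xi\circ\Phi$ to $\kt$ is
considered. We show below that this gives the same condition.
\end{rem}

A Sasakian structure is \emph{compatible} with $\xi$ if its Reeb vector field
is $\xi$ and it induces the same complex structure as $J$ on
$TM/\mathbb R\xi$. The word ``invariant'' refers to the following fact
\cite[Proposition 5.1]{BGS}: if $X$ is transversally holomorphic, that is, if
it projects to holomorphic vector fields on the local quotients, then all
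compatible structures give the same value $\bfF_\xi(X)$. This applies to
$X=\Phi a$ for $a\in\kt$, since $a$ projects to a holomorphic field and
$\Phi$ to the complex structure. As in~\cite{BHLT}, we take this fact as
background. It is needed only for the last sentence of Theorem~\ref{main}.

\section{The Einstein--Hilbert functional}\label{secEH}

\subsection{Critical points}
We shall prove the following formula, which is \cite[Lemma 3.1]{BHLT}, in
\S\ref{ssVAR}.

\begin{lemma}\label{first}
For $\xi\in\kt^+$ and $a\in\kt$,
\[
d\bfH_\xi(a)=n(n+1)\,s_0^{\,n}\,\bfF_\xi(\Phi a).
\]
At a zero of $\bfS$ one also has $d\bfS_\xi(a)=n\,\bfF_\xi(\Phi a)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{first}, $\xi$ is critical if and only if $\bfS_\xi=0$ or
$\bfF_\xi\circ\Phi$ is zero on $\kt$. We must see that in the second case
$\bfF_\xi\circ\Phi$ is zero on $\kcr$. Given $X\in\kcr$, let
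$a=\int_T\gamma_*X\,d\gamma\in\kcr$ be its average over $T$. Since $T$
preserves $\Phi$, $\psi$ and $dv$, we have
$\bfF_\xi(\Phi X)=\bfF_\xi(\Phi a)$. The flow of $a$ commutes with $T$, so it
preserves $\xi$ as well as $(D,J)$, and hence preserves $g$. The isometry
group of $g$ being compact, the closure of the group generated by $T$ and
this flow is a torus of CR automorphisms. It equals $T$ by maximality. Thus
$a\in\kt$ and $\bfF_\xi(\Phi X)=0$.

A compatible cscS structure has $\psi=0$. If there is one, then
$\bfF_\xi\circ\Phi$ is zero on $\kt$ by \S\ref{ssF}, and $\xi$ is critical.
\end{proof}

\subsection{The first variation}\label{ssVAR}

\begin{proof}[Proof of Lemma~\ref{first}]
Let $\xi_t=\xi+ta$ for small $t$, and let a dot denote the derivative at
$t=0$. With $h=\eta(a)$, the contact form of $\xi_t$ is
$\eta_t=(1+th)^{-1}\eta$. Hence $\omega_t=(1+th)^{-1}\omega$ on $D$, and
$\eta_t\wedge\omega_t^k=(1+th)^{-k-1}\eta\wedge\omega^k$ for all $k$.
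By~\eqref{ricci},
\begin{equation}\label{SV}
\begin{split}
\bfV_{\xi_t}&=\int_M(1+th)^{-n-1}\,dv,\\
\bfS_{\xi_t}&=\frac{2}{(n-1)!}\int_M(1+th)^{-n}\,
\rho_t\wedge\eta\wedge\omega^{n-1}.
\end{split}
\end{equation}
We claim that
\begin{equation}\label{claim}
\int_M\dot\rho\wedge\eta\wedge\omega^{n-1}=0 .
\end{equation}

Given a local unit section $\sigma$ for $\xi$, define a unit section
$\sigma_t$ for $\xi_t$ by
\[
\iota_{\xi_t}\sigma_t=0,\qquad \sigma_t|_D=(1+th)^{-n/2}\,\sigma|_D .
\]
Lemma~\ref{structure} gives real forms $\alpha_t$ with
$d\sigma_t=i\alpha_t\wedge\sigma_t$ and $d\alpha_t=\rho_t$. They form a
smooth family, as they solve an injective linear system with smooth
coefficients. Replacing $\sigma$ by $e^{i\theta}\sigma$ replaces $\sigma_t$
by $e^{i\theta}\sigma_t$ and $\alpha_t$ by $\alpha_t+d\theta$, with $\theta$
independent of $t$. Therefore $\dot\alpha$ and $\dot\sigma\wedge\bar\sigma$
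are globally defined on $M$, and $\dot\rho=d\dot\alpha$. Now
\[
d\dot\sigma=i\dot\alpha\wedge\sigma+i\alpha\wedge\dot\sigma,\qquad
d\bar\sigma=-i\alpha\wedge\bar\sigma .
\]
In $d(\dot\sigma\wedge\bar\sigma)
=d\dot\sigma\wedge\bar\sigma+(-1)^n\dot\sigma\wedge d\bar\sigma$
the two terms containing $\alpha$ cancel, which leaves~\eqref{key}. Since
$\omega^n=i^{n^2}\sigma\wedge\bar\sigma$, the form $\dot\alpha\wedge\omega^n$
is exact. Stokes' theorem gives
\[
\int_M d\dot\alpha\wedge\eta\wedge\omega^{n-1}
=\int_M\dot\alpha\wedge\omega^n=0,
\]
which is~\eqref{claim}.

So only the powers of $1+th$ contribute to the derivatives of~\eqref{SV}:
\begin{equation}\label{dSV}
\dot\bfV=-(n+1)\int_M h\,dv,\qquad \dot\bfS=-n\int_M h\,s\,dv .
\end{equation}
It follows that
\begin{equation}\label{dH}
\dot\bfH=(n+1)s_0^{\,n}\,\dot\bfS-n\,s_0^{\,n+1}\,\dot\bfV
=-n(n+1)\,s_0^{\,n}\int_M h\,(s-s_0)\,dv .
\end{equation}
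Finally, $\mathcal L_a\eta=0$ means that
$dh=-\omega(a,\cdot)=-g(\Phi a,\cdot)$, so $\Phi a$ is minus the gradient of
$h$. Thus
\begin{equation}\label{futaki}
\bfF_\xi(\Phi a)=-\int_M g(dh,d\psi)\,dv=-\int_M h\,(s-s_0)\,dv .
\end{equation}
Comparing~\eqref{futaki} with~\eqref{dH}, and with~\eqref{dSV} when $s_0=0$,
gives both formulas.
\end{proof}

\end{document}
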